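\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tot}{\overline{\mathsf{Ty}}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\Map}{\mathrm{Map}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

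\begin{document}

\title[HIITs from Higher Inductive Types]{Higher Inductive-Inductive Types from Higher Inductive Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A higher inductive-inductive type (HIIT) consists of several sorts, some indexed over others, which are generated simultaneously by constructors for points and paths. Examples are the Cauchy reals, the surreal numbers and the well-typed syntax of type theory. We show that, in Homotopy Type Theory, HIITs are no more expressive than ordinary higher inductive types. Every strictly positive HIIT, with arbitrary arities and with paths of any dimension, can be constructed from one indexed family that has one point constructor and finitely many path constructors, none of which takes a path as an argument. No choice principle and no truncation hypothesis is needed. The main step is to exhibit an identity type as a retract of the fixed points of an automorphism, and hence of the sections of a family over the circle. This makes the category of algebras of a HIIT a retract of that of an ordinary higher inductive type, and the initial algebra is obtained by splitting an idempotent.
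\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dependent type theories offer many forms of inductive definition, and a standard way to justify an elaborate form is to reduce it to a simpler one. Homotopy Type Theory (HoTT)~\cite{hott} provides \emph{higher inductive types} (HITs), whose constructors may produce paths as well as points. Several of its best known applications need more than this. The Cauchy reals and the surreal numbers~\cite[Chapter~11]{hott}, and the well-typed syntax of type theory~\cite{ak}, consist of several sorts, some indexed over others, that have to be generated at the same time. Such definitions are called \emph{higher inductive-inductive types} (HIITs), or \emph{quotient inductive-inductive types} (QIITs) if all sorts are truncated to sets.

Altenkirch, Capriotti, Dijkstra, Kraus and Nordvall Forsberg~\cite{qiits} described QIITs as initial algebras. They left the existence of these algebras open, suggested reducing it to a more basic type former, and proposed to extend the theory to HIITs. Such a reduction cannot be expected to end with W-types and quotients: assuming the consistency of large cardinals, there is an infinitary HIT whose existence is unprovable in ZF~\cite{blass,ls}. This leaves the question of whether induction-induction adds anything once HITs are available. We show that it does not.

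To see where the difficulty lies, consider the following example from~\cite{qiits}.

\begin{example}\label{ex:conty}
The sorts $\Con : \cU$ and $\Ty : \Con \to \cU$ are generated by
\begin{align*}
 \varepsilon &: \Con \\
 \ext &: (\Gamma : \Con) \to \Ty\,\Gamma \to \Con \\
 \iota &: (\Gamma : \Con) \to \Ty\,\Gamma \\
 \sigma &: (\Gamma : \Con)(A : \Ty\,\Gamma) \to \Ty\,(\ext\,\Gamma\,A) \to \Ty\,\Gamma \\
 \sigma_{\mathrm{eq}} &: (\Gamma : \Con)(A : \Ty\,\Gamma)(B : \Ty\,(\ext\,\Gamma\,A)) \\
 &\qquad \to \ext\,(\ext\,\Gamma\,A)\,B = \ext\,\Gamma\,(\sigma\,\Gamma\,A\,B).
\end{align*}
\end{example}

We can remove the dependency between the sorts by replacing $\Ty$ with its total space $\Tot$ and a projection $\ctx : \Tot \to \Con$. This only moves the problem, since we now need a constructor
\begin{equation}\label{eq:sigma}
 \sigma : (A\,B : \Tot) \to (\ctx\,B = \ext\,A) \to \Tot ,
\end{equation}
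which takes as an argument a path in the type under construction. Constructors of this kind are called \emph{conditional}. They lie outside schemas for HITs such as that of Cavallo and Harper~\cite{ch}. The path is not a mere side condition either, because the result of the constructor may depend on it.

There is, however, one kind of path that an ordinary constructor can receive. A family over the circle is a type with an automorphism, and a section of the family is a fixed point of that automorphism. Our main observation is that every path can be passed in this form.

\begin{example}\label{ex:conditional}
Suppose that $X$ has constructors $s,t : X \to X$, and that we want a further constructor $(x : X) \to (s\,x = t\,x) \to X$. Add a type $Q$ with an automorphism $\tau$, and constructors
\[
 k : X \to X \to Q, \qquad \gamma : (x : X) \to \tau\,(k\,x\,(s\,x)) = k\,x\,(t\,x).
\]
A path $s\,x = t\,x$ now makes $k\,x\,(s\,x)$ a fixed point of $\tau$, so we can ask for a constructor on fixed points of $\tau$ instead. To see why this does not ask for too much, think of $k\,x\,y$ as $x$ together with the sequence
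\[
 \ldots,\ s\,x,\ s\,x,\ y,\ t\,x,\ t\,x,\ \ldots
\]
and of $\tau$ as the shift. A sequence that is fixed by the shift is constant, so its two tails are connected by a path.
\end{example}

\subsubsection*{Contributions}

We prove that every strictly positive HIIT can be constructed from a HIT of the form
\begin{equation}\label{eq:normal}
\begin{aligned}
 X &: I \to \cU \\
 \mathsf{sup} &: (p : P_0)\,\bigl(x : (a : A_0\,p) \to X(\kappa_0\,p\,a)\bigr) \to X(o\,p) \\
 e_j &: (p : P_j)\,\bigl(x : (a : A_j\,p) \to X(\kappa_j\,p\,a)\bigr) \to l_j\,p\,x = r_j\,p\,x
 \qquad (1 \le j \le n).
\end{aligned}
\end{equation}
Here $I$, $P_j$, $A_j$, $\kappa_j$ and $o$ are given in advance, and the endpoints $l_j$, $r_j$ are elements of the family $X$ that may use the earlier constructors. In other words, \eqref{eq:normal} is an indexed W-type followed by finitely many path constructors. The HIIT may have any finite number of sorts, infinitary and conditional constructors, and paths of any dimension, in any order.

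More precisely, the category of algebras of the HIIT is a retract of the category of algebras of such a HIT (Theorem~\ref{thm:reduction}). We deduce that a model of HoTT has all HIITs if and only if it has all HITs of the form~\eqref{eq:normal} (Theorem~\ref{thm:main}). This includes the strictly positive QIITs. The number $n$ depends on the HIIT, so the target of the reduction is a schema and not one type former with a fixed list of constructors.

\subsubsection*{Related Work}

We follow~\cite{qiits} in defining a HIIT through its category of algebras. Kaposi and Kov\'acs~\cite{kk} give a syntax for HIITs and compute their induction principles, leaving existence open. Higher categories of algebras have been studied by Capriotti and Sattler~\cite{cs} and, for finitary HITs, by Uemura~\cite{uemura}. For the semantics of HITs without induction-induction, see~\cite{ls,chm,ch}.

The closest earlier reductions work with sets. Kaposi, Kov\'acs and Lafont~\cite{kkl} reduce finitary inductive-inductive types without equations to indexed W-types. Kaposi, Kov\'acs and Altenkirch~\cite{kka} and Kov\'acs and Kaposi~\cite{kovk} reduce QIITs to a theory of signatures, which is itself a QIIT. Avrillon et al.~\cite{two} reduce them to two sorts, one indexed over the other. Fiore, Pitts and Steenkamp~\cite{fps} construct unconditional quotient inductive types from a weak choice principle, and point out that their schema does not evidently cover conditional constructors. Without uniqueness of identity proofs, Hugunin~\cite{hugunin} constructs a particular inductive-inductive type in cubical type theory.

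Several ingredients of our proof are known. Replacing families by total spaces is standard. Lemma~\ref{lem:cellular} is a form of the hub-and-spoke technique~\cite[Section~6.7]{hott}. Obtaining an initial algebra by splitting an idempotent is an idea used by Shulman~\cite{impred} for impredicative encodings. For classical sets, conditional equations can be encoded with extra operations that are interpreted by case distinction~\cite{claessen}. The new ingredient is the encoding of paths as fixed points in Section~\ref{sec:fixed}, which is in the spirit of the Eilenberg swindle.

\subsubsection*{Preliminaries}

We fix a model of HoTT with $\Sigma$-, $\Pi$- and identity types, $0$, $1$, $\Nat$, pushouts, and univalent universes such that every type belongs to one of them. The syntax of HoTT, possibly with further type formers, is an example. Let $\cE$ be the $\infty$-category that it presents. From now on, \emph{category} means $\infty$-category, and limits, sections and commutative diagrams are understood accordingly. The slice $\cE/\Gamma$ is presented by the types in context $\Gamma$, so we may argue in type theory to show that a map is an equivalence. We use the following facts.
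\begin{itemize}
\item[(F1)] $\cE$ is locally cartesian closed~\cite{kapulkin}. It has finite colimits, and they satisfy descent: $\Gamma \mapsto \cE/\Gamma$ turns finite colimits into limits~\cite{hott,rijke}.
\item[(F2)] Sequences indexed by the type $\Nat$ have colimits, which are stable under pullback and commute with finite limits. The transition maps, seen as a map from a sequence to its shift, induce an equivalence of colimits. If they are all equivalences, so is the map from the first term to the colimit~\cite{svdr,rijke}.
\item[(F3)] Quasi-idempotents split~\cite{idem}. That is, given $f : A \to A$ and $h : (x : A) \to f(f\,x) = f\,x$ with $(x : A) \to \mathsf{ap}_f(h\,x) = h(f\,x)$, there are $r : A \to B$ and $s : B \to A$ with $rs = \id$ and $sr = f$.
\end{itemize}

To account for contexts, we use \emph{indexed categories}, that is, functors $\cC$ from $\cE^{\mathrm{op}}$ to categories, and indexed functors between them. Limits and diagram categories of indexed categories are formed pointwise. For $P \in \cE$, the indexed category of $P$-indexed families is $\EE^P(\Gamma) \coloneqq \cE/(\Gamma \times P)$. We write $[\cC,P]$ for the category of indexed functors $\cC \to \EE^P$, and call $P$ their \emph{parameter type}. This category has pointwise finite limits. A map $u : P' \to P$ gives adjoint functors $u^* \dashv \Pi_u$ between $[\cC,P]$ and $[\cC,P']$. Precomposition with an indexed functor preserves all of this structure. We usually omit the word ``indexed'', as well as precomposition with forgetful functors.

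\section{Specifications}\label{sec:spec}

We build the category of algebras of a HIIT one step at a time. A dependent family is represented by the projection from its total space.

\subsection{Sorts and Constructors}

\begin{definition}[Adding a sort or a constructor]\label{def:steps}
Let $\cC$ be an indexed category.
\begin{itemize}
\item For $H \in [\cC,P]$, let $\cC.H$ be the pullback along $H$ of the codomain functor $(\EE^P)^{\to} \to \EE^P$. Its objects are objects $X$ of $\cC$ together with a map $D \to HX$. The functor $D \in [\cC.H,P]$ is the \emph{carrier} of the new sort.
\item For a map $g : G \to F$ in $[\cC,P]$, let $\cC.g$ be the pullback along $g : \cC \to (\EE^P)^{\to}$ of the category of arrows equipped with a section. Its objects are objects $X$ of $\cC$ together with a section of $g_X$.
\end{itemize}
\end{definition}

We use these categories through their universal properties, which determine them over $\cC$. Given $\Phi : \cD \to \cC$, a lift of $\Phi$ to $\cC.H$ is an object $D \in [\cD,P]$ with a map $D \to H\Phi$. A lift of $\Phi$ to $\cC.g$ is a section of $g\Phi$ in $[\cD,P]$.

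\begin{definition}[Specifications]\label{def:spec}
A \emph{specification} is a finite tower
\[
 1 = \cC_0 \leftarrow \cC_1 \leftarrow \dots \leftarrow \cC_n
\]
in which $\cC_{i+1}$ is either $\cC_i.H$ for a positive functor $H$, or $\cC_i.g$ for a map $g$ between positive functors. The \emph{positive} functors on $\cC_i$ form the least collection of objects of the categories $[\cC_i,P]$, for varying $P$, that contains the carriers of the sorts added so far and is closed under equivalence, finite limits, $u^*$ and $\Pi_u$.

We call $\cC_n$ the \emph{category of algebras}, and use the same letter for it and for the specification.
\end{definition}

The first kind of step declares a sort $(p : P) \to H_p \to \cU$. The second declares a constructor $(p : P)(x : F_p) \to G_p(x)$, where $G_p(x)$ is the fibre of $g$ over $x$. Finite limits provide dependent pairs and iterated identity types, and $\Pi_u$ provides arguments of arbitrary arity. The maps in these limits are arbitrary natural transformations, so they may use all earlier constructors. These are also the ingredients of the signatures of~\cite{kk}. We take the categorical description as the definition of a HIIT, and do not formalise a translation from that syntax. For a HIIT that depends on a context $\Delta$, replace $\cE$ by $\cE/\Delta$.

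\begin{example}[Contexts and types]\label{ex:spec-conty}
In Example~\ref{ex:conty}, all parameter types are $1$. The first sort has $H = 1$. The second has $H = \Con$, and its carrier is $\Tot$. For $\sigma$, the functor $F$ is the pullback of $\ext$ and $\ctx$, as in~\eqref{eq:sigma}, and $g$ is the base change of $\ctx$ along $(A,B,\_) \mapsto \ctx\,A$. For $\sigma_{\mathrm{eq}}$, the map $g$ is the equaliser of two maps $F \to \Con$.
\end{example}

\begin{example}[The Cauchy reals]
The closeness relation on the sort $\mathbb{R}$ is a sort with $P = \mathbb{Q}_+$ and $H_\epsilon = \mathbb{R} \times \mathbb{R}$. Write $D$ for its carrier. The limit constructor takes a Cauchy approximation. These form the pullback of
\[
 \mathbb{R}^{\mathbb{Q}_+} \longrightarrow \prod_{\delta,\epsilon} \mathbb{R} \times \mathbb{R} \longleftarrow \prod_{\delta,\epsilon} D_{\delta+\epsilon},
 \qquad x \mapsto (x_\delta, x_\epsilon)_{\delta,\epsilon},
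\]
which is a positive functor.
\end{example}

\begin{example}[Truncation]\label{ex:trunc}
For a sort $D \to H$, the inclusion of constant loops $D \to D^{\Circ} \times_{H^{\Circ}} H$ is a map between positive functors. It has a section exactly when the fibres of $D \to H$ are sets, and the section is then unique. Adding this constructor for each sort turns a HIIT into a QIIT.
\end{example}

\subsection{Ordinary Specifications}

Suppose that the sorts of a specification $\cC$ have parameter types $I_1,\dots,I_m$, and put $I \coloneqq I_1 + \dots + I_m$. By (F1), their carriers combine into one functor $X \in [\cC,I]$.

\begin{definition}[Powers and basic maps]
A \emph{power} is a functor equivalent to $\Pi_v \kappa^* X$ for some maps $v : A \to P$ and $\kappa : A \to I$. A map is \emph{basic} if it is a base change of $Y \to 1$ or of the diagonal $\Delta_Y : Y \to Y \times Y$, for some power $Y$.
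\end{definition}

At the parameter $p$, a power is the type $(a : A\,p) \to X(\kappa\,p\,a)$. Every carrier is a power. Powers are closed under $u^*$ (pull back $v$), under $\Pi_u$ (compose $v$ with $u$), and under finite products (take the sum of the arities). They remain powers when the specification is extended.

\begin{definition}[Ordinary specifications]
A sort is \emph{ordinary} if $H = 1$. A constructor $g : G \to F$ is \emph{ordinary} if $g$ is basic and $F$ is a power. A specification is \emph{ordinary} if all its steps are.
\end{definition}

An ordinary constructor thus adjoins either a map $F \to Y$ between powers, or a homotopy between two such maps.

\begin{lemma}[Normal form]\label{lem:normal}
The category of algebras of an ordinary specification is equivalent to that of a specification of the form~\eqref{eq:normal}.
\end{lemma}
\begin{proof}
By adjunction, maps $F \to \Pi_v\kappa^*X$ and homotopies between them correspond to maps $v^*F \to \kappa^*X$ and homotopies between these. Since $v^*F$ is a power, we may assume that every constructor produces an element of $X$ or a path in $X$.

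Ordinary sorts depend on no earlier step, so they can be moved to the front and merged into $X$. The point constructors depend only on $X$. They can be placed next and merged by taking the sum of their parameter types. The path constructors keep their order.
\end{proof}

\subsection{Initiality and Induction}

\begin{definition}[Initial algebras]
An \emph{initial algebra} of a specification $\cC$ is an object $Z \in \cC(1)$ whose restriction $Z_\Gamma$ is initial in $\cC(\Gamma)$ for every context $\Gamma$. If there is one, we say that $\cE$ \emph{has} the HIIT specified by $\cC$.
\end{definition}

Recall that a category is \emph{idempotent complete} if every retract of a representable presheaf on it is representable. This property is self-dual, and is inherited by diagram categories and by limits of categories~\cite[Sections~4.4.5 and~5.1.4]{htt}.

\begin{lemma}\label{lem:complete}
For every specification $\cC$ and every $\Gamma$, the category $\cC(\Gamma)$ has finite limits and is idempotent complete.
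\end{lemma}
\begin{proof}
We show by induction on the specification that finite limits exist and are preserved by the positive functors. Each step of Definition~\ref{def:steps} is a pullback of finitely complete categories along functors that preserve finite limits. Hence the new category has finite limits, and the forgetful functor and any new carrier preserve them. Functors with this property are closed under finite limits, $u^*$ and $\Pi_u$.

Since $\cC(\Gamma)$ is built from slices of $\cE$ by diagram categories and pullbacks, it remains to see that these slices are idempotent complete. A retract of a representable presheaf determines a coherent idempotent, and in particular a quasi-idempotent, on the representing object. This splits by (F3). Any two splittings of an idempotent in the homotopy category of presheaves are isomorphic, so the retract is representable.
\end{proof}

The motives and methods of an induction assemble into an algebra over $Z_\Gamma$. A section of it consists of the eliminators together with their computation rules, which hold up to equality. The next lemma, the higher version of the main result of~\cite{qiits}, shows that our definition has the intended meaning.

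\begin{lemma}[Initiality is section induction]\label{lem:induction}
An object $Z$ of $\cC(\Gamma)$ is initial if and only if every morphism into $Z$ has a section.
\end{lemma}
\begin{proof}
If $Z$ is initial, any map $Z \to Y$ is a section of a given $Y \to Z$. Conversely, suppose that sections exist. By taking pullbacks, every map $Z \to Y$ lifts along every map $Y' \to Y$. Lifting along $Y \to 1$ shows that $\Map(Z,Y)$ is inhabited. Lifting along the maps $Y \to Y^{S^k}$ into the finite cotensors, for $k \geq 0$, shows that every map $S^k \to \Map(Z,Y)$ is homotopic to a constant. So $\Map(Z,Y)$ is contractible.
\end{proof}

\section{Unconditional Constructors}\label{sec:uncond}

A constructor $g : G \to F$ can fail to be ordinary because of its arguments $F$ or because of its target. In this section we show that the target is never an obstacle. Call a map \emph{cellular} if it is a finite composite of basic maps, where equivalences count as empty composites.

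\begin{lemma}\label{lem:cellular}
Every map between positive functors is cellular.
\end{lemma}
\begin{proof}
Cellular maps are closed under composition and base change. They are closed under $u^*$ and $\Pi_u$, because these preserve finite limits and powers. We will twice use that any map $f : G \to F$ factors as
\begin{equation}\label{eq:graph}
 G \xrightarrow{(\id,f)} G \times F \longrightarrow F,
\end{equation}
a base change of $\Delta_F$ followed by a base change of $G \to 1$. In particular, any map between powers is cellular.

We claim that the diagonal $G \to G \times_F G$ of a cellular map is cellular. The diagonal of a basic map is a base change of $\Delta_Y$ or of $Y \to Y \times_{Y \times Y} Y$, for a power $Y$. The latter is a map between powers, since its codomain is $\Pi_\pi\pi^*Y$ for the projection $\pi : P \times \Circ \to P$. The diagonal of a composite $g \circ f$ is the diagonal of $f$ followed by a base change of the diagonal of $g$. This proves the claim.

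Now call a functor $F$ cellular if $F \to 1$ is. By the claim and~\eqref{eq:graph}, every map between cellular functors is cellular. It follows that cellular functors are closed under pullbacks. They also include $1$ and the carriers, and are closed under $u^*$ and $\Pi_u$. Hence every positive functor is cellular, and the lemma follows.
\end{proof}

\begin{theorem}[Unconditional constructors are ordinary]\label{thm:uncond}
Let $\cA$ be an ordinary specification, and let $g : G \to F$ be a map between positive functors on $\cA$. If $F$ is a power, then $\cA.g$ is equivalent over $\cA$ to an extension of $\cA$ by ordinary constructors.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cellular}, $g$ is a composite of $k$ basic maps, and we use induction on $k$. If $k = 0$, then $\cA.g \simeq \cA$. Otherwise, write $g = g_1 \circ g'$ with $g_1 : G_1 \to F$ basic and $g'$ a composite of $k-1$ basic maps. The constructor $g_1$ is ordinary, and over $\cA.g_1$ it has a generic section $s : F \to G_1$.

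A section of $g$ is a section of $g_1$ together with a section of the base change of $g'$ along it. By the universal property, $\cA.g \simeq (\cA.g_1).(s^*g')$. The map $s^*g'$ has codomain $F$ and is a composite of $k-1$ basic maps, so the induction hypothesis applies.
\end{proof}

An equivalence over $\cA$ respects carriers, so we will count such an extension $\cA.g$ as ordinary. For a power $F$ and positive functors $G$ and $B$, we can therefore adjoin each of the following by ordinary constructors:
\begin{itemize}
\item a map $F \to G$, as a section of $F \times G \to F$;
\item a lift of a map $F \to B$ along a map $G \to B$, as a section of $F \times_B G \to F$;
\item a homotopy over $B$ between two such lifts, as a lift along $G \to G \times_B G$.
\end{itemize}

\begin{corollary}[Sorts]\label{cor:sorts}
If $\cA$ is ordinary and $H$ is positive, then $\cA.H$ is equivalent over $\cA$ to an ordinary specification, by an equivalence that respects the new carrier.
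\end{corollary}
\begin{proof}
Add an ordinary sort with carrier $D$, and adjoin a map $D \to H$.
\end{proof}

\section{Paths as Fixed Points}\label{sec:fixed}

It remains to deal with arguments that are not powers. We will show that, after adding auxiliary sorts and constructors, every positive functor becomes a retract of a power. The additions must not restrict the algebras we already have, which is expressed by the following notion.

\begin{definition}[Expansions]
An \emph{expansion} of an ordinary specification $\cA$ is an extension $\cA'$ of $\cA$ by ordinary steps, together with a section of the forgetful functor $\cA' \to \cA$.
\end{definition}

An expansion of an expansion is an expansion. By the universal properties, to give the section is to interpret the new sorts and constructors by functors and maps defined on $\cA$.

\subsection{Pairs and the Circle}

A \emph{pair} $B$ is a diagram $\alpha,\beta : B_0 \rightrightarrows B_1$. It is \emph{invertible} if $\alpha$ and $\beta$ are equivalences. We write $\lim B$ for its equaliser, and $cZ$ for the pair $\id,\id : Z \rightrightarrows Z$. There are natural maps
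\begin{equation}\label{eq:unit}
 Z \longrightarrow \lim cZ \longrightarrow Z,
\end{equation}
the unit and the projection to the component $0$, whose composite is naturally the identity. Note that $\lim cZ$ is the type of loops in $Z$.

The circle is the colimit of the pair $c1$. By descent, $[\cA,P \times \Circ]$ is therefore equivalent to the category of invertible pairs in $[\cA,P]$. Under this equivalence, $\pi^*$ corresponds to $c$, its right adjoint $\Pi_\pi$ corresponds to $\lim$, and the two components of a pair are obtained by reindexing along points of the circle. Hence, if $Q$ is a carrier with parameter type $P \times \Circ$, then $Q_0$, $Q_1$ and $\lim Q$ are powers. This is how an ordinary constructor can receive an element of an equaliser.

\begin{lemma}\label{lem:pairs}
Let $\cA$ be ordinary, and let $K \to B \leftarrow G$ be maps of pairs of positive functors on $\cA$. If $K_0$ and $K_1$ are powers, then a lift $K \to G$ can be adjoined by ordinary constructors.
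\end{lemma}
\begin{proof}
The shape of a pair is the free category on two parallel arrows. A lift therefore consists of lifts $K_0 \to G_0$ and $K_1 \to G_1$ and, for each of $\alpha$ and $\beta$, a homotopy over $B_1$ between the two resulting maps $K_0 \to G_1$. All four can be adjoined by Theorem~\ref{thm:uncond}.
\end{proof}

\subsection{Eventually Constant Sequences}

For a family $Y$, let $T(Y)$ be the pair $Y^2 \rightrightarrows Y^3$ given by
\[
 \alpha(a,b) \coloneqq (a,a,b), \qquad \beta(a,b) \coloneqq (a,b,b).
\]
Forming constant tuples, and taking the first and last entries, gives a natural factorisation
\begin{equation}\label{eq:T}
 cY \longrightarrow T(Y) \longrightarrow c(Y \times Y)
\end{equation}
of $c\Delta_Y$. The two components of the second map are product projections, so they stay product projections under any base change. However, $T(Y)$ is not invertible. The next lemma makes it invertible while keeping a path between $a$ and $b$ in its equaliser.

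\begin{lemma}[The shift]\label{lem:shift}
There is an indexed functor $V$ from $\EE^P$ to pairs in $\EE^P$, and a natural factorisation
\[
 T(Y) \longrightarrow V(Y) \longrightarrow c(Y \times Y)
\]
of the second map in~\eqref{eq:T}, with the following properties.
\begin{enumerate}
\item[(a)] The pair $V(Y)$ is invertible.
\item[(b)] The map $\lim V(Y) \to \lim c(Y \times Y) \to Y \times Y$ factors through $\Delta_Y$, naturally in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m : \Nat$ with $m \ge 2$, let $\alpha, \beta : Y^m \to Y^{m+1}$ repeat the first and the last entry, respectively. They commute with each other and preserve the first and last entries. All the maps below are restrictions along functions between finite sets, and all commutations are induced by equalities between such functions. These equalities are unique, so the resulting diagrams are coherent and functorial in $Y$.

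Let $T^m$ be the pair $\alpha,\beta : Y^m \rightrightarrows Y^{m+1}$, so that $T^2 = T(Y)$. Applying $\alpha$ or $\beta$ to both components gives maps of pairs $T^m \to T^{m+1}$ over $c(Y \times Y)$. Define $V(Y)$ as the colimit of
\[
 T^2 \xrightarrow{\alpha\beta} T^4 \xrightarrow{\alpha\beta} T^6 \xrightarrow{\alpha\beta} \cdots .
\]
This is an indexed functor by (F2), and it comes with the required factorisation.

(a) For $j \geq 2$, let $Z_j$ be the colimit of $Y^j \to Y^{j+2} \to \cdots$ along $\alpha\beta$. Both $\alpha$ and $\beta$ induce maps $Z_j \to Z_{j+1}$, and $V(Y)$ is the resulting pair $Z_2 \rightrightarrows Z_3$. Both composites $\alpha\beta, \beta\alpha : Z_j \to Z_{j+2}$ are induced by the transition maps of the sequence, so they are equivalences by (F2). Apply the two-out-of-six property to
\[
 Z_2 \xrightarrow{\alpha} Z_3 \xrightarrow{\beta} Z_4 \xrightarrow{\alpha} Z_5
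\]
to see that $\alpha : Z_2 \to Z_3$ is an equivalence. The same argument works for $\beta$.

(b) Comparing $\alpha y$ and $\beta y$ entry by entry, an element of $\lim T^m$ consists of $y_1,\dots,y_m : Y$ and paths
\[
 p_0 : y_1 = y_1, \qquad p_i : y_i = y_{i+1} \quad (1 \le i < m), \qquad p_m : y_m = y_m .
\]
The map $\lim T^m \to \lim T^{m+1}$ induced by $\alpha$ repeats $y_1$ and $p_0$. In the other direction, let $\delta : \lim T^{m+1} \to \lim T^m$ drop $y_1$ and replace $p_0$ and $p_1$ by the single loop $p_1^{-1} \cdot p_0 \cdot p_1$ at $y_2$. For fixed $y_2$, the type of all $(y_1,p_1)$ is contractible, so $\delta$ is an equivalence. Since $p_0^{-1} \cdot p_0 \cdot p_0 = p_0$, the map $\delta$ is a left inverse of the map induced by $\alpha$, which is therefore an equivalence. By symmetry, so is the map induced by $\beta$.

By (F2), $\lim V(Y)$ is the colimit of the sequence $\lim T^2 \to \lim T^4 \to \cdots$, and we have just seen that its transition maps are equivalences. Hence the natural map $\lim T^2 \to \lim V(Y)$ over $Y \times Y$ is an equivalence. On $\lim T^2$, the projection $p_1 : y_1 = y_2$ gives the required natural factorisation through $\Delta_Y$.
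\end{proof}

\subsection{Positive Functors are Retracts of Powers}

We can now make Example~\ref{ex:conditional} precise. It is not enough to turn paths into fixed points, and fixed points into paths, in the intended interpretation. Later constructors may depend on the path, so we must recover it in \emph{every} algebra of the extended specification. For this we use a second copy of the construction, in which both endpoints are variables. There the round trip is automatically invertible.

\begin{lemma}[One path argument]\label{lem:key}
Let $\cA$ be ordinary, let $W, Y \in [\cA,P]$ be powers, and let $f : W \to Y \times Y$ be any map. There is an expansion of $\cA$ on which the pullback $L$ of $\Delta_Y$ along $f$ is a retract of a power.
\end{lemma}
\begin{proof}
Put $M \coloneqq Y \times Y$ and $T \coloneqq T(Y)$. We write $f^*$ for base change along $f$, or along $cf$ in the case of pairs. The components of $T$ are $M$ and $M \times Y$. Those of $f^*T$ are $W$ and $W \times Y$. All four are powers.

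\emph{The extension.} We adjoin the following, in this order:
\begin{enumerate}
\item two ordinary sorts $Q'$ and $Q$ with parameter type $P \times \Circ$, regarded as invertible pairs;
\item a map $q' : Q' \to cM$;
\item a map $q : Q \to f^*Q'$;
\item a lift $k' : T \to Q'$ of the projection $T \to cM$ along $q'$;
\item a lift $k : f^*T \to Q$ of $f^*k'$ along $q$;
\item a lift $d : \lim Q' \to Y$ of the map $\lim Q' \to \lim cM \to M$ along $\Delta_Y$.
\end{enumerate}
Items (2) and (3) are maps from a carrier to a positive functor, with parameter type $P \times \Circ$. The domain in (6) is a power. So these three are covered by Theorem~\ref{thm:uncond}, while (4) and (5) are covered by Lemma~\ref{lem:pairs}. The resulting specification $\cA'$ is therefore ordinary.

\emph{The section.} On $\cA$, interpret $Q'$ as $V(Y)$ and $Q$ as $f^*V(Y)$. The first is invertible by Lemma~\ref{lem:shift}(a), and the second is a pullback of invertible pairs. Take $q'$ and $k'$ from the factorisation in Lemma~\ref{lem:shift}, put $q \coloneqq \id$ and $k \coloneqq f^*k'$, and take $d$ from Lemma~\ref{lem:shift}(b). This makes $\cA'$ an expansion.

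\emph{The retraction.} We now work in $[\cA',P]$. Composing the first map of~\eqref{eq:T} with $k'$ gives a map $cY \to Q'$ over $cM$. By (5), its base change $cL \to f^*Q'$ factors through $q$, by way of $cL \to f^*T \to Q$. We obtain the commutative diagram of pairs on the left below. Its outer rectangle is the image under $c$ of the pullback square defining $L$.
\[
\xymatrix{
 cL \ar[r] \ar[d] & Q \ar[r] \ar[d] & cW \ar[d]^{cf} \\
 cY \ar[r] & Q' \ar[r] & cM
}
\qquad\qquad
\xymatrix{
 L \ar[r]^-{\eta} \ar[d] & \lim Q \ar[r] \ar[d] & W \ar[d]^{f} \\
 Y \ar[r]_-{e} & \lim Q' \ar[r] & M
}
\]
To get the diagram on the right, apply $\lim$, precompose with the first map of~\eqref{eq:unit}, and postcompose with the second. As the composite in~\eqref{eq:unit} is naturally the identity, the outer rectangle is now the pullback square defining $L$. In particular, $e$ is a map over $M$ from $\Delta_Y$ to $\lim Q' \to M$.

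The right-hand square induces a map $b : \lim Q \to f^*(\lim Q')$. Since the outer rectangle is the pullback $L = f^*Y$, we have $b \circ \eta = f^*e$. By (6), $d$ is also a map over $M$. So we can define $\rho \coloneqq f^*d \circ b : \lim Q \to L$, and then
\[
 \rho \circ \eta = f^*(d \circ e).
\]
The map $d \circ e : Y \to Y$ lies over $M$, so $\Delta_Y \circ d \circ e = \Delta_Y$. Composing with a projection $M \to Y$ shows that $d \circ e$ is an equivalence. Hence its base change $\rho \circ \eta$ is an equivalence, and $L$ is a retract of the power $\lim Q$.
\end{proof}

\begin{theorem}[Positive functors are retracts of powers]\label{thm:retract}
For every positive functor $L$ on an ordinary specification $\cA$, there is an expansion of $\cA$ on which $L$ is a retract of a power.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cellular}, $L \to 1$ is a composite of $k$ basic maps. We use induction on $k$. If $k = 0$, then $L \simeq 1$ is a power.

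Otherwise there is a basic map $L \to L'$ such that the induction hypothesis applies to $L'$. After an expansion, we have a power $W$ and a retraction $W \to L'$. Then $L$ is a retract of $W \times_{L'} L$, and $W \times_{L'} L \to W$ is basic. If it is a base change of $Y \to 1$, then $W \times_{L'} L \simeq W \times Y$ is a power. If it is a base change of $\Delta_Y$, then a further expansion makes $W \times_{L'} L$ a retract of a power, by Lemma~\ref{lem:key}.
\end{proof}

\section{The Reduction}\label{sec:reduction}

\subsection{Categories of Algebras are Retracts of Ordinary Ones}

\begin{definition}[Reductions]
A \emph{reduction} of a specification $\cC$ to a specification $\cA$ consists of indexed functors $N : \cA \to \cC$ and $R : \cC \to \cA$ and an equivalence $NR \simeq \id$, such that $DN$ is equivalent to a carrier of $\cA$ for every carrier $D$ of $\cC$.
\end{definition}

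Reductions compose, and every expansion $\cA'$ of $\cA$ gives a reduction of $\cA$ to $\cA'$. Precomposition with $N$ preserves positive functors, because it commutes with all the operations that generate them.

\begin{lemma}\label{lem:basechange}
Let $(N,R)$ be a reduction of $\cC$ to $\cA$. For every positive $H$, the specification $\cC.H$ reduces to $\cA.(HN)$. For every map $g$ between positive functors, $\cC.g$ reduces to $\cA.(gN)$.
\end{lemma}
\begin{proof}
By the pasting of pullbacks, $\cA.(HN) \simeq \cA \times_{\cC} \cC.H$. The projection to $\cC.H$ is a base change of $N$, so $R$ induces a section of it. The projection respects the new carrier, and it acts as $N$ on the old ones. The case of $g$ is the same.
\end{proof}

\begin{theorem}[Reduction]\label{thm:reduction}
Every specification reduces to an ordinary specification.
\end{theorem}
\begin{proof}
We use induction on the number of steps. The empty specification is ordinary. For the induction step, Lemma~\ref{lem:basechange} shows that it suffices to treat one arbitrary step on top of an ordinary specification $\cA$. If the step is a sort, Corollary~\ref{cor:sorts} applies.

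Suppose that it is a constructor $g : G \to F$. By Theorem~\ref{thm:retract}, there are an expansion $\cA'$ of $\cA$, a power $W$ on $\cA'$, and maps $\eta : F \to W$ and $\rho : W \to F$ with $\rho\eta = \id$. By Lemma~\ref{lem:basechange}, $\cA.g$ reduces to $\cA'.g$.

Base change along $\rho$ turns sections of $g$ into sections of $\rho^*g$. Base change along $\eta$ turns sections of $\rho^*g$ into sections of $\eta^*\rho^*g \simeq g$, and the composite of the two operations is the identity. All of this is natural under precomposition with functors into $\cA'$. By the universal property, we get functors
\[
 \cA'.g \longrightarrow \cA'.(\rho^*g) \longrightarrow \cA'.g
\]
over $\cA'$ whose composite is the identity. So $\cA'.g$ reduces to $\cA'.(\rho^*g)$. The codomain of $\rho^*g$ is the power $W$, so this last specification is ordinary by Theorem~\ref{thm:uncond}.
\end{proof}

\begin{example}[Contexts and types]
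In Example~\ref{ex:spec-conty}, the constructors $\ctx$, $\varepsilon$ and $\ext$ are ordinary. The constructor $\iota$ becomes a point constructor together with a path constructor $\ctx\,(\iota\,\Gamma) = \Gamma$.

For $\sigma$, we apply Lemma~\ref{lem:key} with $W = \Tot \times \Tot$, $Y = \Con$ and $f(A,B) = (\ctx\,B, \ext\,A)$. This adds two families $Q$ and $Q'$ over the circle. Then $\sigma$ becomes a point constructor
\[
 \sigma' : \bigl((\theta : \Circ) \to Q\,\theta\bigr) \to \Tot
\]
together with a path constructor that fixes its context. The constructor $\sigma_{\mathrm{eq}}$ has the same arguments as $\sigma$, so we can reuse $Q$ and replace it by one more path constructor on sections of $Q$.
\end{example}

\begin{remark}
The colimit $V(Y)$ is used only to define $R$, and does not occur in the ordinary specification. The endpoints of the new path constructors are assembled from the maps in the original specification and from earlier constructors, using only the universal properties of finite limits and of $\Pi$-types. No universe is used in the construction.
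\end{remark}

\subsection{Initial Algebras}

The functor $N$ need not preserve initial algebras. In the example above, $\sigma'$ can be applied to sections of $Q$ that do not come from arguments of $\sigma$, and this creates unwanted elements. Splitting an idempotent removes them.

\begin{lemma}\label{lem:initial}
Let $(N,R)$ be a reduction of $\cC$ to $\cA$. If $\cA$ has an initial algebra $Z$, then $\cC$ has an initial algebra, and it is a retract of $NZ$.
\end{lemma}
\begin{proof}
Put $W \coloneqq NZ$ and fix a context $\Gamma$. Since $Z_\Gamma$ is initial, there is a unique natural transformation from the constant functor at $Z_\Gamma$ to $R : \cC(\Gamma) \to \cA(\Gamma)$. Applying $N$ and using $NR \simeq \id$, we get maps $\varphi_X : W_\Gamma \to X$, natural in $X \in \cC(\Gamma)$. They exhibit the terminal space-valued functor as a retract of $\Map(W_\Gamma,-)$.

By Lemma~\ref{lem:complete}, this retract is corepresentable. Its corepresenting object $J^\Gamma$ is initial in $\cC(\Gamma)$. By the Yoneda lemma, $J^\Gamma$ is a retract of $W_\Gamma$, and the composite $W_\Gamma \to J^\Gamma \to W_\Gamma$ is $\varphi_{W_\Gamma}$.

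It remains to compare different contexts. The map $\varphi_{W_\Gamma}$ is the image under $N$ of the unique map $Z_\Gamma \to R(W_\Gamma)$, followed by $NR \simeq \id$. All these data are indexed, so $\varphi_{W_\Gamma}$ is homotopic to the restriction of $\varphi_W$ to $\Gamma$. Thus $J^\Gamma$ and the restriction of $J^1$ split the same idempotent in the homotopy category of $\cC(\Gamma)$, and are therefore equivalent. Hence $J^1$ is an initial algebra.
\end{proof}

\begin{theorem}[HIITs from HITs]\label{thm:main}
For every specification $\cC$, one can construct a HIT of the form~\eqref{eq:normal} such that, if $\cE$ has this HIT, then it has the HIIT specified by $\cC$. In particular, the following are equivalent:
\begin{enumerate}
\item $\cE$ has all higher inductive-inductive types;
\item $\cE$ has all higher inductive types of the form~\eqref{eq:normal}.
\end{enumerate}
\end{theorem}
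\begin{proof}
By Theorem~\ref{thm:reduction}, $\cC$ reduces to an ordinary specification $\cA$. By Lemma~\ref{lem:normal}, $\cA$ is equivalent to the category of algebras of a HIT of the form~\eqref{eq:normal}. If it has an initial algebra, then so does $\cC$, by Lemma~\ref{lem:initial}. This proves the first statement and that (2) implies (1). The converse holds because~\eqref{eq:normal} is a specification.
\end{proof}

By Lemma~\ref{lem:induction}, the algebra we have constructed satisfies the full induction principle, in every context and for motives in every universe. Since $N$ respects carriers, the total space of each of its sorts is a retract of the family $X$ of~\eqref{eq:normal}, restricted to a summand of $I$. Together with Example~\ref{ex:trunc}, we obtain the following answer to the existence question of~\cite{qiits}.

\begin{corollary}[Existence of QIITs]
If $\cE$ has all HITs of the form~\eqref{eq:normal}, then it has all strictly positive quotient inductive-inductive types, including those with infinitary and conditional constructors.
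\end{corollary}

\section{Conclusions and Further Work}\label{sec:conclusion}

In HoTT, both induction-induction and conditional constructors can be eliminated from higher inductive definitions. To show that a model has all HIITs, it is enough to construct indexed W-types with iterated path constructors in it. Univalence enters through descent for the circle, which lets an ordinary constructor receive a fixed point of an automorphism. For this reason the auxiliary HIT has a non-truncated index type even when we start from a conditional definition of sets.

The reduction does not give a type former with a fixed number of constructors. The endpoints of each $e_j$ in~\eqref{eq:normal} may use all of $e_1,\dots,e_{j-1}$, and we do not know whether $n$ can be bounded independently of the specification. Nor do we know whether the index type $I$ can be removed.

The computation rules that we obtain hold up to equality. It would be useful to determine which of them can be made judgemental, and to implement the reduction as a translation on the signatures of~\cite{kk}.

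\end{document}
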